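\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\alg}{\mathcal{X}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[A short proof of lower error bounds for adaptive approximation]{A short proof of non-polynomial lower error bounds for adaptive strong approximation of SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaroslavtseva \cite{Y17} proved that for certain stochastic differential equations (SDEs) with smooth and bounded coefficients the minimal mean error at the final time decays arbitrarily slowly, even if the number and the location of the evaluations of the driving Brownian motion are chosen adaptively. Her proof determines the conditional distribution of the Brownian motion given the adaptively collected data. We give a short proof of her main theorem, for the same methods and with the same constants, that does not use this distribution. By the pigeonhole principle, some deterministic time interval is rarely sampled. Whenever it is not sampled, the output does not depend on a particular standard normal coordinate of the Brownian motion, and it suffices to integrate over this one coordinate.
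\end{abstract}

\maketitle

\section{Introduction}

Let $T\in(0,\infty)$ and $d,m\in\N$, and suppose that the stochastic differential equation (SDE)
\begin{equation}\label{sde0}
\begin{aligned}
dX(t)&=\mu(X(t))\,dt+\sigma(X(t))\,dW(t),\quad t\in[0,T],\\
X(0)&=x_0
\end{aligned}
\end{equation}
has a unique strong solution $X$, where $x_0\in\R^d$, $\mu\colon\R^d\to\R^d$, $\sigma\colon\R^d\to\R^{d\times m}$ and $W$ is an $m$-dimensional Brownian motion. We ask how well $X(T)$ can be approximated in absolute mean from finitely many values of $W$.

For globally Lipschitz continuous coefficients the Euler scheme converges with order $1/2$, see \cite{M55}. Smooth and bounded coefficients, in contrast, guarantee no rate at all. Hairer, Hutzenthaler and Jentzen \cite{HHJ15} found an SDE with such coefficients for which the Euler scheme has no polynomial rate. Given any null sequence $(a_N)_{N\in\N}\subset(0,\infty)$, Jentzen, M\"uller-Gronbach and Yaroslavtseva \cite{JMGY16} constructed one with $d=4$ and $m=1$ for which every method that evaluates $W$ at $N$ fixed times has mean error at least $a_N$. Gerencs\'er, Jentzen and Salimova \cite{GJS17} later lowered the dimension to $d=2$.

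An adaptive method uses the values of $W$ seen so far to decide where to evaluate next and when to stop. Lower bounds for fixed evaluation sites need not carry over to such methods. Adaption improves the rate of convergence for the one-dimensional squared Bessel process \cite{HH17}, and for the SDE studied in \cite{MGY18} it turns a logarithmic rate into a polynomial one. For the SDEs from \cite{JMGY16}, however, Yaroslavtseva \cite{Y17} showed that arbitrarily slow convergence persists for all adaptive methods that use $N$ evaluations on average. This follows from the explicit lower bound in \cite[Theorem~1]{Y17}, which is Theorem~\ref{t1} below.

The proof in \cite{Y17} first identifies the regular conditional distribution of $W$ given the data at the random stopping step. It then selects a long gap between the random evaluation sites, splits off the Brownian bridge on this gap under the conditional distribution, reflects the bridge, and estimates two conditional variances. The same description of the conditional distribution is used in later work on adaptive methods, see \cite[Section~5]{HHMG19}. We are not aware of a different proof of the theorem in the literature.

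In the present article we obtain the theorem without any of these steps. The point is to choose the interval \emph{before} the method is run. Among $N^2$ disjoint intervals there is one, say $I$, that a method of average cost $N$ samples with probability at most $1/N$. Since $I$ is deterministic, we can write
\[
W=V+\xi\cdot\Lambda,
\]
where $\Lambda$ is a hat function on $I$ and $\xi$ is a standard normal variable independent of $V$. The method avoids $I$ on the path $W$ if and only if it does so on the path $V$, and then it returns the same output on both. What remains is to bound the mean distance between a constant and the cosine of a normal variable, for which a variance formula suffices.

The ingredients are classical. Hiding a bump function in a cell that an algorithm is unlikely to sample goes back to Bakhvalov's lower bounds for numerical integration \cite{B59}, see also \cite{N88}. The term $\xi\cdot\Lambda$ is a single step of the L\'evy--Ciesielski construction of Brownian motion. A deterministic unobserved interval is used for non-adaptive methods in \cite{JMGY16}. The scale $N^2$ and the Gaussian tail estimate at the end of the proof are taken from \cite{Y17}. Our contribution is the observation that a deterministic interval and a single Gaussian coordinate suffice for adaptive methods, too. No result from these works is used in the proof.

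The article is organized as follows. Section~\ref{not} contains the notation. The equations and the approximations are defined in Sections~\ref{setting} and~\ref{approximations}, respectively. In Section~\ref{results} we state the theorem and derive its two corollaries, and in Section~\ref{strong} we prove it.

\section{Notation}\label{not}

We write $\|\cdot\|$ for the Euclidean norm, $w|_E$ for the restriction of a function $w$ to a set $E$, and $\PP^V$ for the distribution of a random element $V$. The space $C([a,b])$ carries the supremum norm, and measurability refers to Borel $\sigma$-fields. Recall that the Borel $\sigma$-field of $C([a,b])$ is generated by the point evaluations.

\section{A family of SDEs with smooth and bounded coefficients}\label{setting}

We work in the setting of \cite{Y17}, which originates in \cite{JMGY16}. Let $W=(W(t))_{t\in[0,T]}$ be a scalar standard Brownian motion with continuous paths on a probability space $(\Omega,\mathcal F,\PP)$ with a normal filtration. Fix $0<\tau_1<\tau_2<T$ and bounded functions $f,g,h\in C^\infty(\R)$ that vanish outside $(-\infty,\tau_1]$, $[\tau_1,\tau_2]$ and $[\tau_2,\infty)$, respectively, and satisfy
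\[
\alpha=\inf_{t\in[0,\tau_1/2]}|f'(t)|^2>0,\qquad
\beta=\int_{\tau_1}^{\tau_2}g^2(t)\,dt>0,\qquad
\gamma=\int_{\tau_2}^Th(t)\,dt\neq0.
\]
For $\psi\in C^\infty(\R)$ let $X^\psi$ be the solution of \eqref{sde0} with $d=4$, $m=1$, $x_0=0$ and the smooth and bounded coefficients
\[
\mu(x)=\bigl(1,0,0,h(x_1)\cos(x_2\,\psi(x_3))\bigr),\qquad
\sigma(x)=\bigl(0,f(x_1),g(x_1),0\bigr).
\]

The system is solved one component at a time. We have $X_1^\psi(t)=t$, so $X_2^\psi$ and $X_3^\psi$ are the Wiener integrals of $f$ and $g$. Both are constant on $[\tau_2,T]$, and $h$ vanishes before $\tau_2$. Define linear functionals on $C([0,T])$ by
\[
L_f(w)=-\int_0^{\tau_1}f'(t)\,w(t)\,dt,\qquad
L_g(w)=-\int_{\tau_1}^{\tau_2}g'(t)\,w(t)\,dt.
\]
Since $W(0)=f(\tau_1)=g(\tau_1)=g(\tau_2)=0$, integration by parts shows that almost surely
\begin{equation}\label{solution}
X^\psi(T)=\Bigl(T,\;L_f(W),\;L_g(W),\;\gamma\cos\bigl(L_f(W)\cdot\psi(L_g(W))\bigr)\Bigr),
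\end{equation}
and that $L_g(W)=\int_{\tau_1}^{\tau_2}g\,dW\sim\mathcal N(0,\beta)$.

\section{Adaptive strong approximations}\label{approximations}

Let $\delta\in(0,T]$. As in \cite{Y17}, a method receives the path of $W$ on $[\delta,T]$ for free and pays for each evaluation in $(0,\delta)$. It consists of measurable mappings
\begin{align*}
\varphi_n&\colon\R^{n-1}\times C([\delta,T])\to(0,\delta),\\
\chi_n&\colon\R^{n}\times C([\delta,T])\to\{0,1\},\\
\phi_n&\colon\R^{n}\times C([\delta,T])\to\R^4,
\end{align*}
$n\in\N$, which give the next site, the decision to stop, and the output.

The method can be run on any path $w\in C([0,T])$. Starting from $D_0(w)=w|_{[\delta,T]}$, the sites and the data are defined recursively by
\[
s_n(w)=\varphi_n(D_{n-1}(w)),\qquad
D_n(w)=\bigl(w(s_1(w)),\dots,w(s_n(w)),w|_{[\delta,T]}\bigr).
\]
The number of evaluations and the set of sites that are used are
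\[
\nu(w)=\inf\{n\in\N:\chi_n(D_n(w))=1\},\qquad
S(w)=\{s_n(w):n\in\N,\ n\le\nu(w)\},
\]
where $\inf\emptyset=\infty$. The output is $\Phi(w)=\phi_{\nu(w)}(D_{\nu(w)}(w))$ if $\nu(w)<\infty$, and we put $\Phi(w)=0$ otherwise. Since $(w,t)\mapsto w(t)$ is continuous, all $s_n$ and $D_n$ are measurable, and hence so are $\nu$ and $\Phi$.

For $N\in\N$ we denote by $\alg_N^\delta$ the class of all approximations
\[
\widehat X=\Phi(W)
\]
given by a method with $\EE\,\nu(W)\le N$. In contrast to \cite{Y17}, we need not assume that the sites are pairwise distinct.

\section{Main results}\label{results}

Put
\[
c_1=\frac{|\gamma|\exp\bigl(-\tfrac{\pi^2}{4}-\tfrac1\beta\bigr)}{8\pi\sqrt{2\pi\beta}},\qquad
c_2=\frac{|\gamma|\exp\bigl(-\tfrac{\pi^2}{4}\bigr)}{4\pi},
\]
and for $\delta\in(0,T]$ put
\[
K_\delta=1+\sqrt{\frac{96}{\alpha\,(\min(\delta,\tau_1/2))^3}}.
\]

\begin{theorem}[{\cite[Theorem~1]{Y17}}]\label{t1}
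Let $\delta\in(0,T]$. Suppose that $\psi\in C^\infty(\R)$ is positive and strictly increasing, that $\lim_{x\to\infty}\psi(x)=\infty$, and that $1\in\psi(\R)$. Then for every $N\in\N$ and every $\widehat X\in\alg_N^\delta$,
\begin{equation}\label{main}
\EE\|X^\psi(T)-\widehat X\|\ \ge\ c_1\cdot\exp\Bigl(-\tfrac1\beta\cdot\bigl(\psi^{-1}(K_\delta N^3)\bigr)^2\Bigr)-\frac{c_2}{N}.
\end{equation}
\end{theorem}

The right-hand side is well defined, because $[1,\infty)\subseteq\psi(\R)$.

\begin{rem}
In the arXiv version of \cite{Y17} the constants are written with $\gamma$ in place of $|\gamma|$. For $\gamma>0$ the statements are identical, and for $\gamma<0$ the absolute value is necessary. Indeed, with negative constants the right-hand side of \eqref{main} would have a positive limit as $\delta\to0$. On the other hand, replacing $L_f(W)$ by $-\int_\delta^{\tau_1}f'(t)W(t)\,dt$ in \eqref{solution} gives an element of $\alg_1^\delta$ whose error tends to zero by dominated convergence.
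\end{rem}

For completeness we also derive the two consequences drawn in \cite{Y17}. The first one rules out polynomial rates if $\psi$ grows fast enough.

\begin{cor}\label{cor1}
In the situation of Theorem~\ref{t1}, suppose that $\lim_{x\to\infty}\psi(x)\exp(-qx^2)=\infty$ for every $q>0$. Then for every $q>0$,
\[
\lim_{N\to\infty}N^q\cdot\inf_{\widehat X\in\alg_N^\delta}\EE\|X^\psi(T)-\widehat X\|=\infty.
\]
\end{cor}

\begin{proof}
The numbers $x_N=\psi^{-1}(K_\delta N^3)$ tend to infinity. For each $q>0$ we therefore have $qx_N^2\le\ln(K_\delta N^3)$ for large $N$, so that $x_N^2=o(\ln N)$. Thus the right-hand side of \eqref{main} equals $c_1N^{-o(1)}-c_2/N$.
\end{proof}

The second one says that the convergence can be arbitrarily slow, however fast $\delta$ decreases with $N$.

\begin{cor}\label{cor2}
Let $(a_N)_{N\in\N}\subset(0,\infty)$ tend to zero and let $(\delta_N)_{N\in\N}\subset(0,T]$. Then there are $\kappa>0$ and $\psi\in C^\infty(\R)$ such that for every $N\in\N$,
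\[
\inf_{\widehat X\in\alg_N^{\delta_N}}\EE\|X^\psi(T)-\widehat X\|\ge\kappa\cdot a_N.
\]
\end{cor}

\begin{proof}
Choose $N_0$ so large that for each $N\ge N_0$ there is $b_N\ge1$ with $c_1\exp(-b_N^2/\beta)=a_N+c_2/N$. Take a non-decreasing $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,-1]$ and $\eta=1$ on $[0,\infty)$, and put
\[
\psi(x)=e^x+\sum_{N\ge N_0}N^3\cdot\max_{n\le N}K_{\delta_n}\cdot\eta(x-b_N).
\]
The sum is locally finite, since $b_N\to\infty$. Hence $\psi$ satisfies the assumptions of Theorem~\ref{t1}, with $\psi(0)=1$. For $N\ge N_0$ and $n\le N$ we have $0\le\psi^{-1}(K_{\delta_n}N^3)\le b_N$, so by \eqref{main} every $\widehat X\in\alg_n^{\delta_n}\subseteq\alg_N^{\delta_n}$ has error at least $a_N$. Taking $N=\max(n,N_0)$ yields the claim with $\kappa=\min_{n\le N_0}a_{N_0}/a_n$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{strong}

Let $\widehat X=\Phi(W)\in\alg_N^\delta$. We first note that the method does not notice a change of the path on an interval that it does not sample.

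\begin{lemma}\label{local}
Let $I\subseteq(0,\delta)$ be an interval and let $v,w\in C([0,T])$ agree outside $I$. If $S(w)\cap I=\emptyset$, then $S(v)=S(w)$ and $\Phi(v)=\Phi(w)$.
\end{lemma}

\begin{proof}
We have $D_0(v)=D_0(w)$. Let $n\in\N$ with $n\le\nu(w)$ and suppose that $D_{n-1}(v)=D_{n-1}(w)$. Then $s_n(v)=s_n(w)\notin I$, and therefore $D_n(v)=D_n(w)$. By induction, the two runs have the same sites, data and stopping decisions at all steps $n\le\nu(w)$. Hence $\nu(v)=\nu(w)$, finite or not, and the claim follows.
\end{proof}

Next, the cosine of a sufficiently spread out normal variable is far from every constant.

\begin{lemma}\label{cosine}
Let $Y\sim\mathcal N(a,\rho^2)$ with $a\in\R$ and $\rho^2\ge1$. Then $\EE|\cos Y-c|\ge1/16$ for all $c\in\R$.
\end{lemma}

\begin{proof}
Put $r=e^{-\rho^2}\le1/2$. From $\EE\cos(kY)=r^{k^2/2}\cos(ka)$ for $k=1,2$ and $2\cos^2x=1+\cos 2x$ we get
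\[
\Var(\cos Y)=\frac{1+r^2\cos2a}{2}-r\cdot\frac{1+\cos2a}{2}=\frac{(1-r)(1-r\cos2a)}{2}\ge\frac18.
\]
Moving $c$ to the nearest point of $[-1,1]$ does not increase $|\cos Y-c|$, so we may assume that $|\cos Y-c|\le2$. Then $\EE|\cos Y-c|\ge\frac12\EE(\cos Y-c)^2\ge\frac12\Var(\cos Y)$.
\end{proof}

We now prove Theorem~\ref{t1} in three steps.

\medskip\noindent
\emph{Step 1: a rarely sampled interval.}
Put $\ell=\min(\delta,\tau_1/2)/N^2$. The set $S(W)$ meets at most $\nu(W)$ of the $N^2$ disjoint intervals $((j-1)\ell,j\ell)$, $j=1,\dots,N^2$. Since $\EE\,\nu(W)\le N$, one of these intervals, say $I=(t_0,t_1)$, satisfies
\begin{equation}\label{rare}
\PP\bigl(S(W)\cap I\ne\emptyset\bigr)\le\frac1N.
\end{equation}

\medskip\noindent
\emph{Step 2: a Gaussian coordinate on this interval.}
Put
\[
\xi=\frac{2W(\frac{t_0+t_1}{2})-W(t_0)-W(t_1)}{\sqrt\ell},\qquad
\Lambda(t)=\frac{\max(0,\min(t-t_0,t_1-t))}{\sqrt\ell}
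\]
for $t\in[0,T]$, and let $V=W-\xi\cdot\Lambda$. From $\EE[W(s)W(t)]=\min(s,t)$ we get $\xi\sim\mathcal N(0,1)$ and $\EE[\xi\,W(t)]=\Lambda(t)$. Thus $\xi$ is uncorrelated with every $V(t)$. Being jointly Gaussian, $\xi$ and $V$ are independent.

The function $\Lambda\ge0$ vanishes outside $I\subseteq[0,\tau_1/2]$ and has integral $\ell^{3/2}/4$. On $I$ the continuous function $f'$ satisfies $|f'|\ge\sqrt\alpha$ and so has constant sign. Consequently,
\begin{equation}\label{hat}
L_g(\Lambda)=0\qquad\text{and}\qquad
|L_f(\Lambda)|\ge\frac{\sqrt{\alpha\,\ell^3}}{4}\ge\frac{1}{K_\delta N^3}.
\end{equation}

\medskip\noindent
\emph{Step 3: integration over this coordinate.}
Put $x=\psi^{-1}(K_\delta N^3)$ and consider the Borel set
\[
A=\{w\in C([0,T]):\ S(w)\cap I=\emptyset,\ L_g(w)\ge x\}.
\]
The paths $V$ and $W$ agree outside $I$, and $L_g(V)=L_g(W)$. Lemma~\ref{local}, applied in both directions, shows that $\{W\in A\}=\{V\in A\}$ and that $\widehat X=\Phi(V)$ on this event. For each fixed $v\in A$ we have $\psi(L_g(v))\ge K_\delta N^3$, so by \eqref{hat} the normal variable
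\[
Y_v=\bigl(L_f(v)+\xi\cdot L_f(\Lambda)\bigr)\cdot\psi(L_g(v))
\]
has variance at least one. We keep only the fourth component of the error, and only on the event $\{V\in A\}$. Then \eqref{solution}, the independence of $\xi$ and $V$, and Lemma~\ref{cosine} yield
\begin{equation}\label{key}
\EE\|X^\psi(T)-\widehat X\|\ \ge\ \int_A\EE\bigl|\gamma\cos Y_v-\Phi_4(v)\bigr|\;\PP^V(dv)\ \ge\ \frac{|\gamma|}{16}\cdot\PP(W\in A).
\end{equation}

Finally, $L_g(W)\sim\mathcal N(0,\beta)$ and $(x+u)^2\le2x^2+2$ for $u\in[0,1]$. Together with \eqref{rare} this gives
\[
\PP(W\in A)\ \ge\ \int_0^1\frac{e^{-(x+u)^2/(2\beta)}}{\sqrt{2\pi\beta}}\,du-\frac1N\ \ge\ \frac{e^{-1/\beta}}{\sqrt{2\pi\beta}}\cdot e^{-x^2/\beta}-\frac1N.
\]
Since $|\gamma|/16\ge c_2/2$ and $c_1=(c_2/2)\cdot e^{-1/\beta}/\sqrt{2\pi\beta}$, we conclude from \eqref{key} that
\[
\EE\|X^\psi(T)-\widehat X\|\ \ge\ \frac{c_2}{2}\cdot\PP(W\in A)\ \ge\ c_1\cdot e^{-x^2/\beta}-\frac{c_2}{2N},
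\]
which implies \eqref{main}. \qed

\end{document}
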